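# The Bloch groups of 𝔽₂, 𝔽₃, ℤ and ℤ[½] from a contractible complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, uniform proof of the computation, due to Cuitun Coronado and Hutchinson, of the ordinary and refined pre-Bloch and Bloch groups of $\mathbb F_2$, $\mathbb F_3$, $\mathbb Z$ and $\mathbb Z[\frac12]$. The complex of unimodular rows over $\mathbb Z[\frac12]$ collapses onto the Farey complex, so one small presentation gives all four pre-Bloch groups. Three matrix identities then locate the Bloch groups inside them. The computation needs no $K$-theory, no knowledge of the homology of $\mathrm{SL}_2$, and no formula for a higher differential.

## 1. Introduction

### Definitions

We use the definitions of [CH]. Homology has integer coefficients unless others are shown.

For a commutative ring $A$, let $Y(A)$ be the following simplicial complex. Its vertices are the unimodular rows in $A^2$ up to units. A set of vertices is a simplex if any two of them form a basis. Write $x$ for the vertex $(x,1)$ and $\infty$ for $(1,0)$.

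Let $L_n$ be the free abelian group on ordered $n$-simplices with distinct vertices, with the usual boundary $d$. Put $\mathcal Z=\ker(d:L_2\to L_1)$. The group $G=\mathrm{PGL}_2(A)$ acts on the right. The *refined pre-Bloch group* and the *pre-Bloch group* are the coinvariants
$$\mathcal{RP}(A)=\mathcal Z_{\mathrm{SL}_2(A)},\qquad \mathcal P(A)=\mathcal Z_{\mathrm{GL}_2(A)}.$$
Let $R=\mathbb Z[A^\times/(A^\times)^2]$, with basis the square classes $\langle u\rangle$. Then $\mathcal{RP}(A)=\mathcal Z\otimes_{\mathbb ZG}R$, where $g$ acts on $R$ by $\langle\det g\rangle$, and $\mathcal P(A)=\mathcal{RP}(A)\otimes_R\mathbb Z$.

Let $L^\tau$ be the complex $\mathcal Z\to L_2\to L_1\to L_0$, and consider the spectral sequence
$$E^1_{p,q}=H_p(\Gamma,L^\tau_q)\Longrightarrow H_{p+q}(\Gamma,L^\tau).$$
Its term $E^\infty_{0,3}$ is the *refined Bloch group* $\mathcal{RB}(A)\subset\mathcal{RP}(A)$ when $\Gamma=\mathrm{SL}_2(A)$. It is the *Bloch group* $\mathcal B(A)\subset\mathcal P(A)$ when $\Gamma=\mathrm{GL}_2(A)$.

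Put $W=\{u\in A^\times:1-u\in A^\times\}$. We use the same names for the following cycles and for their classes:
$$\begin{aligned}
D&=(1,\infty,0)+(1,0,\infty)-(\infty,0,1)-(0,\infty,1),\\
\psi(u)&=(\infty,0,u)+(0,\infty,u)-(\infty,0,1)-(0,\infty,1)&&(u\in A^\times),\\
[u]&=d(\infty,0,1,u)&&(u\in W),\\
C&=D-\psi(-1).
\end{aligned}$$
Write $\varepsilon=\langle-1\rangle$ and, for $\mathbb Z[\frac12]$, $t=\langle2\rangle$.

### The results

We reprove the main computation of [CH], which is announced in its introduction and carried out in its §8.

**Theorem 1.** *The groups and their generators are as follows.*

| $A$ | $\mathcal{RP}(A)$ | $\mathcal{RB}(A)$ | $\mathcal P(A)$ | $\mathcal B(A)$ |
|---|---|---|---|---|
| $\mathbb F_2$ | $(\mathbb Z/3)D$ | $(\mathbb Z/3)D$ | $(\mathbb Z/3)D$ | $(\mathbb Z/3)D$ |
| $\mathbb F_3$ | $(R/(2+2\varepsilon))[-1]$ | $(\mathbb Z/2)\psi(-1)$ | $(\mathbb Z/4)[-1]$ | $(\mathbb Z/2)\cdot2[-1]$ |
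| $\mathbb Z$ | $(\mathbb Z/6)C$ | $(\mathbb Z/3)D$ | $(\mathbb Z/6)C$ | $(\mathbb Z/3)D$ |
| $\mathbb Z[\frac12]$ | see (1) | $(\mathbb Z/2)\psi(-1)\oplus(\mathbb Z/3)D\oplus(\mathbb Z/3)tD$ | $(\mathbb Z/12)\cdot[\frac12]\oplus(\mathbb Z/2)\psi(2)$ | $(\mathbb Z/6)C$ |

*With generators $D$, $\psi(2)$ and $[-1]$ respectively,*
$$\mathcal{RP}(\mathbb Z[\tfrac12])\cong\frac R{(3,\ \varepsilon-1)}\oplus\frac R{(\varepsilon-1,\ t+1)}\oplus\frac R{(t-\varepsilon,\ 2+2\varepsilon)}.\tag{1}$$
*This module is also generated by $[-1],[2],[\frac12]$. As a group it is the direct sum of $\mathcal{RB}(\mathbb Z[\frac12])$ and the free abelian group on $[-1]$ and $[2]$.*

The relations to homology and $K$-theory given in [CH] then follow by counting. Put $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$.

**Theorem 2.**

(a) *For $A=\mathbb Z$ and $A=\mathbb Z[\frac12]$ there is an exact sequence*
$$0\to H_3(\langle J\rangle)=\mathbb Z/4\to H_3(\mathrm{SL}_2(A))\to\mathcal{RB}(A)\to0.$$

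(b) *The map $\mathcal P(\mathbb Z[\frac12])\to\mathcal P(\mathbb Q)$ is injective and identifies $\mathcal B(\mathbb Z[\frac12])$ with $\mathcal B(\mathbb Q)$. The group $H_3(\mathrm{SL}_2(\mathbb Z))$ embeds with index $2$ in $K_3^{\rm ind}(\mathbb Q)$, and*
$$H_3(\mathrm{SL}_2(\mathbb Z[\tfrac12]))\cong\mathcal{RB}(\mathbb Z[\tfrac12])\times_{\mathcal B(\mathbb Q)}K_3^{\rm ind}(\mathbb Q).$$

(c) *For $p=2,3$, the surjection $H_3(\mathrm{SL}_2(\mathbb F_p))\to\mathcal{RB}(\mathbb F_p)$ has kernel $\mathbb Z/2$, $\mathbb Z/12$ respectively. It induces a surjection $K_3^{\rm ind}(\mathbb F_p)\to\mathcal B(\mathbb F_p)$ with kernel $0$, $\mathbb Z/4$ respectively.*

The key identity of [CH] appears below as (3). The agreement with the classical five-term presentation is a short formal argument in [CH, §5], which we do not revisit.

### Previous proofs

The proof in [CH] works backwards from known homology groups and rests on an appendix of chain-level calculations of $d^2$ and $d^3$. For $\mathbb F_3$ it uses the structure of $\mathcal{RP}(\mathbb F_{27})$. For $\mathbb Z$ it uses the case of $\mathbb F_3$ and the order of $C$ in $\mathcal P(\mathbb R)$. For $\mathbb Z[\frac12]$ it uses:

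- Morita's theorem on rank one $K_2$ [M], with the description of $H_1(L)$ in [H2];
- the computation of the homology of $\mathrm{SL}_2(\mathbb Z[\frac12])$ by Adem and Naffah [AN];
- theorems of Suslin and Levine on $K_3^{\rm ind}$;
- a specialization map $\mathcal{RB}(\mathbb Q)\to\mathcal P(\mathbb F_2)$.

Torres Pérez [T] recovers Theorem 2(a) for $\mathbb Z[\frac12]$ from a more general theorem, proved by comparing spectral sequences for $\mathrm{SL}_2$ and its monomial subgroup. Hutchinson [H3, H4] gives presentations of $\mathcal{RP}(A)$ for local rings with residue field $\mathbb F_2$ or $\mathbb F_3$, including these two fields. In [H4, §6.1] he also obtains a presentation for $\mathbb Z[\frac12]$, but deduces it from the computation in [CH].

### What is new

1. We show by a parity argument that $Y(\mathbb Z[\frac12])$ is contractible (§2). Its simple connectivity was known from [M, H2]. I have not found its contractibility in the literature.
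2. This gives a presentation first, from which all four pre-Bloch groups and the splitting (1) are read off (§§3–4).
3. We find the Bloch groups without evaluating $d^2$ or $d^3$ on chains (§5).

The relations in §3 are identities found in [CH, §7]. The analysis of the subcomplex $K$ there follows [H3, §§3–4], and sequence (2) is a variant of one in [H4, §3]. We prove everything we need from these sources. Theorem 1 uses only the Farey tessellation and textbook group homology [Br].

## 2. Contractibility

**Lemma 3.** *For $A=\mathbb F_2,\mathbb F_3,\mathbb Z,\mathbb Z[\frac12]$, the complex $Y(A)$ is contractible and has dimension at most $3$.*

*Proof.* $Y(\mathbb F_2)$ is a triangle and $Y(\mathbb F_3)$ is a tetrahedron. $Y(\mathbb Z)$ is the classical Farey complex. It consists of triangles glued along edges in the pattern of a tree, so it is contractible.

Each vertex of $Y(\mathbb Z[\frac12])$ is represented by a primitive integer vector, unique up to sign. Two such vectors $u,v$ span an edge exactly when $|\det(u,v)|$ is a power of $2$. Call this number the *weight* of the edge. Let $Y_k$ be the subcomplex of simplices whose edges all have weight at most $2^k$. Then $Y_0=Y(\mathbb Z)$.

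Let $e=\{u,v\}$ have weight $2^k>1$. Modulo $2$ the vectors $u,v$ are nonzero and dependent, hence equal. So
$$p=\tfrac12(u+v),\qquad q=\tfrac12(u-v)$$
are integer vectors. Every pair among $u,v,p,q$ other than $\{u,v\}$ has determinant $\pm2^{k-1}$. These vectors therefore define a tetrahedron $\sigma(e)$ whose other five edges lie in $Y_{k-1}$.

Conversely, let $\{u,v,w\}$ be a triangle of $Y_k$. In the identity
$$\det(v,w)\,u+\det(w,u)\,v+\det(u,v)\,w=0,$$
the coefficients are powers of $2$ up to sign, and the last is largest in absolute value. If the first two had different absolute values, dividing by the smaller would make $u$ or $v$ zero modulo $2$. Hence $w$ is proportional to $u\pm v$. So every simplex of $Y_k$ containing $e$ is a face of $\sigma(e)$.

Thus $Y_k$ is obtained from $Y_{k-1}$ by attaching, for each edge $e$ of weight $2^k$, the tetrahedron $\sigma(e)$ along the disc $\{u,p,q\}\cup\{v,p,q\}$. Distinct such tetrahedra meet only in $Y_{k-1}$. Hence $Y_k$ deformation retracts onto $Y_{k-1}$, and $\bigcup_kY_k$ is contractible of dimension $3$. ∎

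## 3. A presentation

An ordered edge of $Y(A)$ is a basis up to scaling, and the common neighbours of $\infty$ and $0$ are the units. So $G$ acts simply transitively on ordered triangles, and $L_3$ is the free $\mathbb ZG$-module on the elements $\tau_u=(\infty,0,1,u)$, $u\in W$. We write elements of $G$ as fractional linear maps, in particular
$$\omega:x\mapsto1/x,\qquad\gamma:x\mapsto1/(1-x),\qquad m_v:x\mapsto vx.$$
Their determinants are $-1$, $1$ and $v$, up to squares.

**Lemma 4.** *Suppose $Y(A)$ is contractible of dimension at most $3$. Then $L^\tau$ is a resolution of $\mathbb Z$. The $R$-module $\mathcal{RP}(A)$ has generators $D$, $\psi(u)$ for $u\in A^\times$, and $[u]$ for $u\in W$, with defining relations*
$$\begin{aligned}
&3D=0,\qquad\varepsilon D=D,&&\text{(D)}\\
&\psi(uv)=\langle v\rangle\psi(u)+\psi(v),\qquad\psi(1/u)=\varepsilon\psi(u),&&(\Psi)\\
&[u]+\varepsilon[1/u]=\psi(u),&&\text{(T1)}\\
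&[u]+\varepsilon[1-u]=\psi(1-1/u)-D,&&\text{(T2)}\\
&[u]+\langle u\rangle[1/u]=\langle u-1\rangle\big(\psi(u)+(\langle u\rangle-1)D\big).&&\text{(T3)}
\end{aligned}$$

*Proof.* Let $K$ be the kernel of the projection from $L$ onto the oriented chain complex of $Y(A)$. It is spanned by the sums of two orderings of a simplex that differ by an adjacent transposition. In particular $K_0=0$, and $K_1$ has one basis element $(x,y)+(y,x)$ for each edge.

*Triangles.* For a triangle $\{x,y,z\}$ put
$$s_{xy}(z)=(x,y,z)+(y,x,z),\qquad s'_{xy}(z)=(z,x,y)+(z,y,x),\qquad c_{xy}(z)=s'_{xy}(z)-s_{xy}(z).$$
Both $s_{xy}(z)$ and $s'_{xy}(z)$ have boundary $(x,y)+(y,x)$. Every edge lies in a triangle, so $H_1(K)=0$. Hence $H_0(L)=\mathbb Z$ and $H_1(L)=0$, which is the first assertion.

The six orderings of a triangle form a hexagon under adjacent transpositions. The sums along its sides are alternately the three $s$'s and the three $s'$'s. The only relation among them is that their alternating sum vanishes. So $K_2$ is generated by the $s$'s and $c$'s, subject only to $c_{xy}(z)+c_{yz}(x)+c_{zx}(y)=0$. It follows that
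$$\mathcal Z\cap K_2=\operatorname{span}\{c_{xy}(z)\}\ \oplus\bigoplus_{\text{edges }\{x,y\}}\Big\{\sum_zn_zs_{xy}(z):\sum_zn_z=0\Big\}.$$

The first summand is induced from the stabilizer $\langle\omega,\gamma\rangle\cong S_3$ of $\{\infty,0,1\}$. So it has the $\mathbb ZG$-presentation with generator $D=c_{\infty0}(1)$ and relations
$$D\omega=D,\qquad D(1+\gamma+\gamma^2)=0.$$

The second summand is induced from the stabilizer of $\{\infty,0\}$, which is generated by $\omega$ and the $m_v$. Its component at this edge has $\mathbb Z$-basis $\psi(u)=s_{\infty0}(u)-s_{\infty0}(1)$, $u\ne1$. The relations
$$\psi(u)m_v=\psi(uv)-\psi(v),\qquad\psi(u)\omega=\psi(1/u)$$
force $\psi(1)=0$ and specify the action on this basis, so they are defining relations. After tensoring with $R$, these two presentations become (D) and $(\Psi)$.

*Tetrahedra.* The sequence
$$K_3\xrightarrow{\ k\mapsto(dk,-k)\ }(\mathcal Z\cap K_2)\oplus L_3\xrightarrow{\ (z,l)\mapsto z+dl\ }\mathcal Z\to0\tag{2}$$
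is exact. Indeed, every oriented $2$-cycle is a boundary, which gives surjectivity. If $z+dl=0$, then $l$ projects to an oriented $3$-cycle. By hypothesis that cycle is zero, so $l\in K_3$.

The $\mathbb ZG$-module $K_3$ is generated by the sums of $\tau_u$ with each of
$$(0,\infty,1,u)=\tau_{1/u}\,\omega,\qquad(\infty,1,0,u)=\tau_{1-u}\cdot(x\mapsto1-x),\qquad(\infty,0,u,1)=\tau_{1/u}\,m_u.$$
The boundaries of these three sums are, respectively,
$$\psi(u),\qquad s_{01}(u)-s'_{01}(\infty)=\big(\psi(1-1/u)-D\big)\gamma,\qquad s'_{1u}(0)-s'_{1u}(\infty)=\big(s'_{\infty0}(u)-s'_{\infty0}(1)\big)h.$$
Here $h:x\mapsto(x-u)/(x-1)$ has determinant $u-1$ and sends $(\infty,0,1,u)$ to $(1,u,\infty,0)$. Since $s'=s+c$, we have
$$s'_{\infty0}(u)-s'_{\infty0}(1)=\psi(u)+Dm_u-D.\tag{3}$$
So tensoring (2) with $R$ adds exactly the generators $[u]$ and the relations (T1)–(T3). ∎

## 4. The pre-Bloch groups

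Write $a=\psi(-1)$. When $A^\times$ has order $2$, the relations $(\Psi)$ reduce to $\varepsilon a=a$ and $2a=0$.

**The rings $\mathbb F_2$ and $\mathbb Z$.** Here $W$ is empty. So $\mathcal{RP}(\mathbb F_2)=(\mathbb Z/3)D$ and $\mathcal{RP}(\mathbb Z)=(\mathbb Z/3)D\oplus(\mathbb Z/2)a$. The square classes act trivially, so $\mathcal P=\mathcal{RP}$ in both cases.

**The ring $\mathbb F_3$.** Here $W=\{-1\}$. Both (T1) and (T3) say that $a=(1+\varepsilon)[-1]$, and (T2) then says that $D=0$. The only remaining relation is $2(1+\varepsilon)[-1]=0$. Setting $\varepsilon=1$ gives $\mathcal P(\mathbb F_3)=\mathbb Z/4$.

**The ring $\mathbb Z[\frac12]$.** Here $W=\{-1,2,\frac12\}$. Put $b=\psi(2)$, $x=[-1]$, $y=[2]$ and $z=[\frac12]$.

A crossed homomorphism on $\{\pm1\}\times2^{\mathbb Z}$ is given by its values $a,b$, subject only to $(1+\varepsilon)a=0$ and $(t-1)a=(\varepsilon-1)b$. Both $u\mapsto\psi(1/u)$ and $u\mapsto\varepsilon\psi(u)$ are crossed homomorphisms, so it suffices to equate them at $-1$ and $2$. Thus $(\Psi)$ amounts to
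$$2a=0,\qquad\varepsilon a=a,\qquad(t-1)a=(\varepsilon-1)b,\qquad tb=-\varepsilon b.\tag{4}$$

Three of the nine instances of (T1)–(T3) are multiples of others by $\varepsilon$ or $t$: these are (T1) at $\frac12$, (T2) at $2$ and (T3) at $\frac12$. The remaining six are
$$\begin{aligned}
\text{(T1)}:&\quad(1+\varepsilon)x=a,&&y+\varepsilon z=b;\\
\text{(T2)}:&\quad x+\varepsilon y=b-D,&&(1+\varepsilon)z=a-D;\\
\text{(T3)}:&\quad(1+\varepsilon)x=ta,&&y+tz=b+(t-1)D.
\end{aligned}$$
Read row by row, the first and fifth give $ta=a$, so (4) gives $\varepsilon b=b=-tb$. The first three now eliminate $a$, $y$ and $z$:
$$a=(1+\varepsilon)x,\qquad y=b-D-\varepsilon x,\qquad z=x+D.\tag{5}$$
The fourth then follows from (D). The sixth becomes $tx=\varepsilon x$, which implies $ta=a$. What remains is exactly
$$3D=0,\quad\varepsilon D=D;\qquad\varepsilon b=b=-tb;\qquad tx=\varepsilon x,\quad2(1+\varepsilon)x=0.$$
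This proves (1).

The torsion subgroup is $(\mathbb Z/2)a\oplus(\mathbb Z/3)D\oplus(\mathbb Z/3)tD$. Modulo torsion, $x$ and $b$ form a basis, and hence so do $x$ and $y=b+x-a-D$. The elements $x,y,z$ generate the module, because $D=z-x$ and $b=y+\varepsilon z$. Setting $\varepsilon=t=1$ gives
$$\mathcal P(\mathbb Z[\tfrac12])=(\mathbb Z/3)D\oplus(\mathbb Z/2)b\oplus(\mathbb Z/4)x=(\mathbb Z/12)z\oplus(\mathbb Z/2)b,$$
with $D=4z$, $x=9z$, $C=10z$ and $y=b-z$.

## 5. The Bloch groups

### The spectral sequence

Let $\Gamma$ be $\mathrm{SL}_2(A)$ or $\mathrm{GL}_2(A)$. Let $B\supset T\supset S$ be its lower triangular, diagonal and scalar subgroups. We recall the standard description of the first page (cf. [Su, §2], [CH, §3]).

By Shapiro's lemma, $E^1_{p,0}=H_p(B)$ and $E^1_{p,1}=H_p(T)$, while $E^1_{p,2}$ is a sum of copies of $H_p(S)$, with one copy for $\mathrm{GL}_2$. The map $d^1:H_p(T)\to H_p(B)$ is $w-1$, where $w$ swaps the diagonal entries. On each copy of $H_p(S)$ the map $d^1$ is induced by $S\subset T$, because $S$ is central and the three faces have signs $+,-,+$.

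Now $T$ injects into $H_1(B)$, and $w$ fixes exactly $S$. So $E^2_{1,1}=0$, and for $\mathrm{GL}_2$ also $E^2_{1,2}=0$. Therefore
$$E^\infty_{0,3}=\ker(d^3:E^2_{0,3}\to E^3_{2,0}),$$
and $E^3_{2,0}$ is a quotient of $H_2(B)$.

For $\mathrm{GL}_2$, the map $d^1:E^1_{0,2}\to E^1_{0,1}$ is the identity of $\mathbb Z$, so $E^2_{0,3}=\mathcal P(A)$. For our four rings $L^\tau$ resolves $\mathbb Z$, and we obtain an exact sequence
$$0\to\mathcal B(A)\to\mathcal P(A)\xrightarrow{d^3}H_2(B)/(w-1)H_2(T)\to H_2(\mathrm{GL}_2(A)).\tag{6}$$

For $\mathrm{SL}_2$, the term $E^2_{0,3}$ is the kernel of the map $\lambda:\mathcal{RP}(A)\to R$ induced by $(\infty,0,1)g\mapsto\langle\det g\rangle$. From the definitions,
$$\lambda(\psi(u))=(1+\varepsilon)(\langle u\rangle-1),\qquad\lambda([u])=\langle u(u-1)\rangle-\langle u-1\rangle+\langle u\rangle-1.$$
Over $\mathbb F_3$ we get $\lambda([-1])=2(\varepsilon-1)\ne0$. Over $\mathbb Z[\frac12]$, the elements $\lambda(b)=(1+\varepsilon)(t-1)$ and $\lambda(x)=(1-\varepsilon)(t-1)$ are linearly independent. By §4, for all four rings $E^2_{0,3}$ is the torsion subgroup of $\mathcal{RP}(A)$.

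For a central element $\zeta$ of a group and any element $g$, let $\zeta\wedge g\in H_2$ be their Pontryagin product. It is a homomorphism in each variable, and for abelian groups it identifies $\Lambda^2$ with $H_2$ [Br, Ch. V]. Since $H_2$ of a cyclic group is zero,
$$\zeta\wedge g=0\quad\text{whenever $\zeta$ is a power of }g.\tag{7}$$

### Lower bounds

Take $\Gamma=\mathrm{SL}_2$ and put $\rho=\begin{pmatrix}1&0\\1&1\end{pmatrix}$. Over $\mathbb Z$ we have $B=\langle-I\rangle\times\langle\rho\rangle$, so $H_2(B)=\mathbb Z/2$, generated by $(-I)\wedge\rho$. Since $3D=0$, we get $d^3D=0$ over $\mathbb Z$, and hence over every ring.

If $2\in A^\times$, then $\rho$ is a square in $B$, so $(-I)\wedge\rho$ becomes zero. As $a$ is defined over $\mathbb Z$, naturality gives $d^3a=0$ over $A$.

Conjugation by $\mathrm{GL}_2(A)$ acts on the spectral sequence, so $\mathcal{RB}(A)$ is an $R$-submodule. It is therefore the whole torsion subgroup of $\mathcal{RP}(A)$ for $A=\mathbb F_2,\mathbb F_3,\mathbb Z[\frac12]$.

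Since $\mathcal{RB}(A)$ maps into $\mathcal B(A)$, each $\mathcal B(A)$ contains the group listed in Theorem 1. That group has index $1,2,2,4$ in $\mathcal P(A)$ for $A=\mathbb F_2,\mathbb F_3,\mathbb Z,\mathbb Z[\frac12]$ respectively.

### Upper bounds

Take $\Gamma=\mathrm{GL}_2$. It remains to show that the kernel of the last map in (6) has order at least $2,2,4$ for $\mathbb F_3,\mathbb Z,\mathbb Z[\frac12]$ respectively. We apply (7) to the identities
$$J^2=-I,\qquad\begin{pmatrix}0&2\\1&0\end{pmatrix}^2=2I,\qquad\begin{pmatrix}1&-1\\1&1\end{pmatrix}^4=-4I.$$

**The ring $\mathbb Z$.** The matrix $J=(J\rho J^{-1})\rho(J\rho J^{-1})$ is a product of three conjugates of $\rho$. So in $H_2(\mathrm{GL}_2(\mathbb Z))$,
$$0=(-I)\wedge J=3\big((-I)\wedge\rho\big)=(-I)\wedge\rho.$$
Consider the homomorphism $B\to\{\pm1\}\times\mathbb Z/2$ recording the upper left entry and the parity of the lower left entry. It sends $-I$ and $\rho$ to a basis, and it sends $T$ into a cyclic subgroup. Hence $(-I)\wedge\rho$ is nonzero in $H_2(B)/H_2(T)$, and the kernel has order at least $2$.

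Thus $\mathcal B(\mathbb Z)=(\mathbb Z/3)D$. Since $\mathcal{RP}(\mathbb Z)=\mathcal P(\mathbb Z)$, also $\mathcal{RB}(\mathbb Z)=(\mathbb Z/3)D$.

**The rings $\mathbb F_3$ and $\mathbb Z[\frac12]$.** These rings are Euclidean, so $\mathrm{SL}_2(A)$ is generated by elementary matrices. Each of these is conjugate in $\mathrm{GL}_2(A)$ to its square. Hence, for fixed $\zeta$, the class $\zeta\wedge g\in H_2(\mathrm{GL}_2(A))$ depends only on $\det g$. By the last two matrix identities, the classes
$$\kappa_1=(2I)\wedge\mathrm{diag}(-2,1),\qquad\kappa_2=(-4I)\wedge\mathrm{diag}(2,1)$$
of $H_2(B)$ vanish in $H_2(\mathrm{GL}_2(A))$.

Let $\beta:A^\times\times A^\times\to\mathbb Z/2$ be a symmetric bilinear form. The formula
$$f_\beta\big(\mathrm{diag}(u,v)\wedge\mathrm{diag}(u',v')\big)=\beta(u,v')+\beta(v,u')$$
defines a $w$-invariant homomorphism on $\Lambda^2T=H_2(T)$. Through the projection $B\to T$, it gives a homomorphism on $H_2(B)/(w-1)H_2(T)$. We have
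$$f_\beta(\kappa_1)=\beta(2,2)+\beta(2,-1),\qquad f_\beta(\kappa_2)=\beta(2,-1).$$

Over $\mathbb F_3$ we may take $\beta(2,-1)=1$, so $\kappa_2\ne0$. Over $\mathbb Z[\frac12]$ we may prescribe $\beta(2,2)$ and $\beta(2,-1)$ independently, so $\kappa_1$ and $\kappa_2$ generate a group of order at least $4$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

By Lemmas 3 and 4, the edge map $H_3(\mathrm{SL}_2(A))\to\mathcal{RB}(A)$ is surjective for all four rings.

**(a)** Write $C_n$ for a cyclic group of order $n$. We use the classical amalgams
$$\mathrm{SL}_2(\mathbb Z)=C_4*_{C_2}C_6,\qquad\Gamma_0(2)=C_4*_{C_2}(C_2\times\mathbb Z),\qquad\mathrm{SL}_2(\mathbb Z[\tfrac12])=\mathrm{SL}_2(\mathbb Z)*_{\Gamma_0(2)}\mathrm{SL}_2(\mathbb Z).$$
For the first and third see [Se, I.4.2 and II.1.4]. The second is the lift of $\Gamma_0(2)/\{\pm I\}\cong C_2*\mathbb Z$.

We apply Mayer–Vietoris, as in [AN]. The first two amalgams give $(H_2,H_3)=(0,\mathbb Z/12)$ for $\mathrm{SL}_2(\mathbb Z)$ and $(\mathbb Z/2,\mathbb Z/4)$ for $\Gamma_0(2)$. In both cases $H_3(C_4)$ maps isomorphically onto the $2$-primary part of $H_3$. All subgroups of order $4$ in $\mathrm{SL}_2(\mathbb Z)$ are conjugate, so both inclusions of $\Gamma_0(2)$ are injective on $H_3$. The third amalgam then gives
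$$0\to\mathbb Z/4\to\mathbb Z/12\oplus\mathbb Z/12\to H\to\mathbb Z/2\to0,\qquad H=H_3(\mathrm{SL}_2(\mathbb Z[\tfrac12])).$$
So $|H|=72$, and $H_3(\mathrm{SL}_2(\mathbb Z))$ injects into $H$.

The edge maps kill $H_3(\langle J\rangle)=\mathbb Z/4$, because $\mathcal{RB}(\mathbb Z)$ has order $3$. Exactness follows from $12=4\cdot3$ and $72=4\cdot18$.

**(b)** Like [CH], we use the following known facts about $\mathbb Q$ ([Su, §§2–5], [LS]).

- The groups $\mathcal P(\mathbb Q)$ and $\mathcal B(\mathbb Q)$ are Suslin's groups, his generator $[u]$ being our $[1/u]$.
- The group $\mathcal B(\mathbb Q)$ is cyclic of order $6$. It is generated by Suslin's constant, which in our notation is $[-1]+[\frac12]$.
- The edge map $H_3(\mathrm{SL}_2(\mathbb Q))\to\mathcal B(\mathbb Q)$ factors through $K_3^{\rm ind}(\mathbb Q)\cong\mathbb Z/24$.

Since $C=[-1]+[\frac12]$ in $\mathcal P(\mathbb Z[\frac12])$, Theorem 1 gives $\mathcal B(\mathbb Z[\frac12])\cong\mathcal B(\mathbb Q)$. The maps $f_\beta\circ d^3$ separate the four elements of $\mathcal P(\mathbb Z[\frac12])/\mathcal B(\mathbb Z[\frac12])$, and every $\beta$ extends to $\mathbb Q^\times$. So this quotient injects into $\mathcal P(\mathbb Q)/\mathcal B(\mathbb Q)$, and $\mathcal P(\mathbb Z[\frac12])$ injects into $\mathcal P(\mathbb Q)$.

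The composite $H\to\mathbb Z/24\to\mathcal B(\mathbb Q)=\mathbb Z/6$ is onto, so $H\to\mathbb Z/24$ is onto. It is therefore bijective on $2$-primary parts, which both have order $8$. By (a), $H$ injects into the stated fibre product, which also has order $72$. Likewise, since $\mathcal{RB}(\mathbb Z)$ injects into $\mathcal B(\mathbb Q)$, the group $H_3(\mathrm{SL}_2(\mathbb Z))=\mathbb Z/12$ injects into $\mathbb Z/24$.

**(c)** The groups $\mathrm{SL}_2(\mathbb F_2)$ and $\mathrm{SL}_2(\mathbb F_3)$ are $S_3$ and the binary tetrahedral group. Their third homology groups are $\mathbb Z/6$ and $\mathbb Z/24$. By [H1, Corollary 3.9], the natural map to $K_3^{\rm ind}(\mathbb F_p)$ identifies that group with the prime-to-$p$ quotient, $\mathbb Z/3$ or $\mathbb Z/8$. By Theorem 1, $\mathcal{RB}(\mathbb F_p)\cong\mathcal B(\mathbb F_p)$ has order $3$ or $2$ respectively. The claims follow. ∎
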